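\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm,enumitem,titlesec}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\real}{\mathbb{R}}
\newcommand{\field}{\mathbb{K}}
\newcommand{\mat}[1]{\boldsymbol{#1}}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\Om}{\mat{\varOmega}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
\newcommand{\lowrank}[1]{[\![#1]\!]}
\newcommand{\order}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\xhat}{\widehat{\vec{x}}}
\DeclareMathOperator{\expect}{\mathbb{E}}
\DeclareMathOperator{\prob}{\mathbb{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\rank}{rank}

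\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\titleformat{\subsection}[runin]{\normalfont\normalsize\bfseries}{\thesubsection}{0.5em}{}[\textbf{.}]

\title{Optimal random embeddings in $n\log\log n$ operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random orthonormal matrix is the most accurate embedding for sketched least squares and the randomized SVD, but it is expensive to apply.
Sparse and trigonometric embeddings lower the cost to about $n\log n$ operations per vector.
How cheap can an embedding be without losing accuracy?
This paper proves that $\order(n\log\log n)$ operations suffice at any fixed accuracy.
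The construction is a random signed permutation, followed by Hadamard transforms on short blocks and uniform sampling.
It is an oblivious subspace embedding of optimal dimension.
On every subspace of at least polylogarithmic dimension, it matches the spectral edges of a random orthonormal matrix and attains the minimax errors of both algorithms, including the leading constants.
Last, when the subspace dimension is proportional to $n$, the paper proves that order $n\log\log n$ operations are necessary for any subspace embedding computed by plane rotations or by additions and subtractions.
\end{abstract}

\section{Introduction}

Many randomized matrix algorithms start by compressing their input with a random embedding $\Om\in\field^{n\times\ell}$.
The embedding should be accurate, and the product $\Om^*\vec{x}$ should be cheap.
Epperly \& Webber \cite{EW26} settled the question of accuracy for sketch-and-solve and the randomized SVD.
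They showed that a uniformly random matrix with orthonormal columns is minimax optimal, and they computed its worst-case error.
That matrix costs $n\ell$ operations per vector, so they proposed it as the benchmark for faster embeddings.
Their experiments suggest that several fast embeddings reach the benchmark, and they asked for supporting theory.

This paper asks for the least cost at which the benchmark can be reached.
The basic test case is to compress $\field^n$ by a constant factor while preserving an unknown subspace whose dimension is a small constant times $n$.
Fast transforms and sparse matrices both need about $n\log n$ operations for this task, and we know of no earlier construction that does better.
We reduce the cost to $\order(n\log\log n)$ with no loss of accuracy, even in the leading constant.
We also prove that this cost is optimal in two standard models of linear computation.

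The upper bounds come from a local criterion.
Let $\mat{P}$ be the orthogonal projection onto an $r$-dimensional subspace.
Suppose that each principal submatrix of $\mat{P}$ of order about $\log n$ is close to $(r/n)\Id$.
We show that uniform sampling of coordinates then acts on the subspace as a random orthonormal matrix would.
A condition on submatrices of logarithmic order can be enforced by mixing the coordinates in groups of polylogarithmic size.
Fast transforms on such groups take $\log\log n$ operations per coordinate.

\subsection{Definitions}
The field $\field$ is real or complex, ${}^*$ is the adjoint, and ${}^+$ is the pseudoinverse.
The unmarked norm is Euclidean for vectors and spectral for matrices.
We write $\mat{\varPi}_{\mat{F}}$ for the orthogonal projection onto $\range(\mat{F})$ and $\lowrank{\mat{A}}_q$ for a best rank-$q$ approximation.
A \emph{random orthonormal matrix} is uniformly distributed among the matrices of its size that have orthonormal columns.
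The letter $C$ denotes a sufficiently large absolute constant, which may change between occurrences.

For ambient dimension $n$, embedding dimension $\ell$, and subspace dimension $r$, we put
\begin{equation*}
 s=\ell/n \qquad\text{and}\qquad \rho=r/n .
\end{equation*}
Costs count the operations needed to apply an embedding to one vector, after the embedding has been drawn.

\subsection{Organization}
Section~\ref{sec:ose} defines the embedding and states the upper and lower bounds for subspace embedding.
Section~\ref{sec:alg} states the results for sketch-and-solve and the randomized SVD.
The proofs follow in sections~\ref{sec:ose-proofs}, \ref{sec:alg-proofs}, and~\ref{sec:lower-proofs}.
Section~\ref{sec:conclusion} lists open problems.

\section{Results for subspace embedding}\label{sec:ose}

All of our upper bounds concern one construction.

\begin{definition}[Block Hadamard embedding]\label{def:embedding}
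Let $b\ge2$ be a power of two that divides $n$, and let $0<\ell<n$.
Let $\mat{H}\in\real^{n\times n}$ be block diagonal, with each block equal to the orthogonal $b\times b$ Walsh--Hadamard matrix.
Independently draw
\begin{itemize}[nosep]
\item a uniformly random permutation matrix $\mat{\varGamma}$,
\item a diagonal matrix $\mat{D}$ of independent random signs, and
\item a diagonal matrix $\mat{S}=\diag(S_1,\dots,S_n)$ of independent Bernoulli variables with mean $s=\ell/n$.
\end{itemize}
Set $\mat{U}=\mat{H}\mat{D}\mat{\varGamma}$.
The \emph{block Hadamard embedding} $\Om$ is the matrix whose adjoint consists of the rows $i$ of $\mat{U}$ with $S_i=1$.
\end{definition}

\noindent
The columns of $\Om$ are orthonormal, and $\Om\Om^*=\mat{U}^*\mat{S}\mat{U}$.
The number of columns, which we call $\ell'$, is binomial with mean $\ell$.
Padding with zeros takes care of the divisibility requirement.

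\subsection{Subspace embedding: Theoretical analysis}
A \emph{butterfly} is the map $(u,v)\mapsto(u+v,u-v)/\sqrt2$ applied to two coordinates.
The cost of the embedding is governed by $b\ell'/n$, the average number of outputs per block.

\begin{proposition}[Block Hadamard embedding: Cost]\label{prop:cost}
The product $\Om^*\vec{x}$ can be computed with one signed permutation and at most
\begin{equation*}
 \frac n2\Bigl(3+\log_2\Bigl(1+\frac{b\ell'}{n}\Bigr)\Bigr)
\end{equation*}
butterflies.
If the scaling is postponed to the end, each butterfly is one addition and one subtraction.
\end{proposition}

To describe the accuracy, fix $\mat{Q}\in\field^{n\times r}$ with orthonormal columns, where $r\le\ell\le n-r$, and define
\begin{equation*}
 \mu=s+\rho-2s\rho \qquad\text{and}\qquad \nu=2\sqrt{s(1-s)\rho(1-\rho)} .
\end{equation*}
If $\mat{\varPsi}\in\field^{n\times\ell}$ is a random orthonormal matrix and the dimensions grow proportionally, the eigenvalues of $\mat{Q}^*\mat{\varPsi}\mat{\varPsi}^*\mat{Q}$ fill the interval $[\mu-\nu,\mu+\nu]$; see \cite{Wac80,Col05}.
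Our first theorem gives the same interval for the block Hadamard embedding.
Section~\ref{sec:edge-proof} contains the proof.

\begin{theorem}[Subspace embedding: Sharp upper bound]\label{thm:edge}
Let $r\le\ell\le n-r$ and $\eta,\delta\in(0,1]$.
Suppose the block size satisfies
\begin{equation*}
 b\ \ge\ C\,\frac nr\,\frac{\log^3(2n/\delta)}{\eta^4}.
\end{equation*}
For each $\mat{Q}\in\field^{n\times r}$ with orthonormal columns, with probability at least $1-\delta$,
\begin{equation*}
 \norm{\mat{Q}^*\Om\Om^*\mat{Q}-\mu\Id}\le(1+\eta)\,\nu .
\end{equation*}
\end{theorem}

\noindent
In the usual language of oblivious subspace embeddings, the theorem has the following consequence.

\begin{corollary}[Subspace embedding: Dimension and cost]\label{cor:ose}
For any $n\ge r\ge1$ and $\varepsilon,\delta\in(0,1/2)$, there is a random real matrix $\mat{\varPsi}$ with $n$ rows and
\begin{equation*}
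 \order\Bigl(\frac{r+\log^3(r/(\varepsilon\delta))}{\varepsilon^2}\Bigr)\ \text{columns, which can be applied in}\
 \order\Bigl(n\log\frac{\log(r/\delta)}{\varepsilon}\Bigr)\ \text{operations},
\end{equation*}
and which has the following property.
For each $r$-dimensional subspace of $\field^n$, with probability at least $1-\delta$, all vectors $\vec{x}$ in the subspace satisfy
$(1-\varepsilon)\norm{\vec{x}}^2\le\norm{\mat{\varPsi}^*\vec{x}}^2\le(1+\varepsilon)\norm{\vec{x}}^2$.
\end{corollary}

Three features of these results deserve comment.
\begin{itemize}
\item \textbf{\textit{The cost per coordinate is doubly logarithmic.}}
For fixed $\varepsilon$ and $\delta=1/\mathrm{poly}(r)$, the embedding has $\order(r)$ columns and costs $\order(n\log\log r)$ operations.
\item \textbf{\textit{The dimension is optimal.}}
The order $r/\varepsilon^2$ is necessary for any oblivious subspace embedding \cite{NN14}.
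Corollary~\ref{cor:ose} attains it whenever $r\ge\log^3(1/(\varepsilon\delta))$.
\item \textbf{\textit{The constants are optimal.}}
From the viewpoint of a uniformly random subspace, every embedding with orthonormal columns is a random orthonormal matrix.
Thus no such embedding can improve the interval in Theorem~\ref{thm:edge} in the proportional limit.
\end{itemize}

\subsection{Subspace embedding: Lower bounds on the cost}
No superlinear lower bound is known for unrestricted linear circuits, even for the Fourier transform.
We therefore use two restricted models in which the fast Hadamard transform is known to be optimal \cite{Ail13,Mor73}.

In the \emph{rotation model}, the algorithm applies $T$ unitary maps, each acting on two coordinates, and then discards some coordinates.
Permutations and multiplications by scalars of modulus one are free.
The Givens embedding tested in \cite{EW26} has this form, with $T=\lceil4n\log n\rceil$.

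In the \emph{addition model}, the algorithm computes $\mat{M}\vec{x}$ for an integer matrix $\mat{M}$ by a circuit with $T$ additions and subtractions.
It then returns $\Om^*\vec{x}=\mat{M}\vec{x}/\lambda$ for a scalar $\lambda>0$.
This model includes sparse sign embeddings and subsampled Hadamard transforms.

The block Hadamard embedding belongs to both models.
The next theorem is proved in section~\ref{sec:lower-proofs}.

\begin{theorem}[Subspace embedding: Sharp lower bound on the cost]\label{thm:lower}
Given $\gamma,\kappa\in(0,1)$, there is $c>0$ such that the following holds for all large $n$ and all $r$ with $\gamma n\le r\le n$.
Let $\Om$ be any random embedding computed with $T\le c\,n\log\log n$ operations.
\begin{enumerate}[label=(\alph*)]
\item \textbf{Rotation model.}
If $\Om$ has at most $(1-\gamma)n$ columns, there is a fixed $r$-dimensional coordinate subspace that, with probability at least $0.99$, contains a unit vector $\vec{x}$ with $\norm{\Om^*\vec{x}}\le\kappa$.
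\item \textbf{Addition model.}
If $\Om$ has at most $n/64$ columns, there is a fixed $r$-dimensional coordinate subspace that, with probability at least $0.99$, contains a unit vector $\vec{x}$ with $\norm{\Om^*\vec{x}}\notin[1/2,2]$.
\end{enumerate}
\end{theorem}

\noindent
Together, Proposition~\ref{prop:cost} and Theorems~\ref{thm:edge} and~\ref{thm:lower} show that the cost of subspace embedding in the proportional regime is $\Theta(n\log\log n)$ in both models.
The proof of (b) also shows that a sparse sign embedding in this regime needs order $\log n$ nonzeros per input coordinate.
The block structure therefore reduces the cost per coordinate exponentially.

\subsection{Subspace embedding: Previous work}
The subsampled randomized Hadamard transform (SRHT) goes back to Ailon \& Chazelle \cite{AC09}, and it requires $\ell\gtrsim r\log r$ in the worst case \cite{Tro11}.
Yang \cite{Yan26a} recently proved that a second round of randomization gives the optimal dimension, which resolved a problem from \cite{ABB+26}; see also \cite{SX26}.
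These transforms act on all $n$ coordinates at once and cost order $n\log\ell$ operations or more.

Sparse embeddings \cite{NN13,Coh16} reach the optimal dimension with polylogarithmically many nonzeros per coordinate \cite{CDDR24}, and later work has lowered the sparsity toward $\log r$; see \cite{CDD25,Tik26}.
Limits on the sparsity appear in \cite{NN14,HRT26}.
When $n\ge r^{1+\Omega(1)}$ and $\varepsilon$ is fixed, composing a very sparse embedding with a fast one already takes $\order(n)$ operations.
The improvement in Corollary~\ref{cor:ose} thus concerns the remaining range $n=r^{1+o(1)}$.

The architecture in Definition~\ref{def:embedding} is not new.
Do, Gan, Nguyen, \& Tran \cite{DGNT12} combined randomization, a block-diagonal transform, and subsampling for compressed sensing.
Balabanov et al.\ \cite{BBGL23} studied a different block SRHT for distributed computing.
The pruned transform behind Proposition~\ref{prop:cost} is from Ailon \& Liberty \cite{AL09}.
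Our contribution is the analysis, which shows that such short blocks lose nothing.

The limiting eigenvalue distribution for products of structured projections was studied in \cite{Far11,AF14,Kun23}.
A limiting distribution does not exclude a few outlying eigenvalues, and by Theorem~\ref{thm:lower} such outliers are what determine the cost.
Our proof treats a random matrix as an operator on polynomials graded by degree.
This is a standard device, familiar from Fock-space models in free probability and from Fourier analysis on the Boolean cube \cite{OD14}.
Our lower bounds use Ailon's entropy potential \cite{Ail13} and Morgenstern's determinant bound \cite{Mor73}, together with a rare-configuration argument in the spirit of \cite{Tro11,NN14}.

\section{Results for sketch-and-solve and the randomized SVD}\label{sec:alg}

For $\mat{A}\in\field^{n\times d}$ and a right-hand side $\mat{B}$ with $n$ rows, sketch-and-solve returns $\widehat{\mat{X}}=(\Om^*\mat{A})^+(\Om^*\mat{B})$.
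For $\mat{A}\in\field^{d\times n}$, the randomized SVD returns $\mat{\varPi}_{\mat{A}\Om}\mat{A}$.
Bounds on the extreme singular values do not determine the sharp error of either method, so a separate argument is needed.

\subsection{Sketch-and-solve and randomized SVD: Theoretical analysis}
Both theorems assume, for some $\eta,\gamma\in(0,1/2)$, that
\begin{equation}\label{eq:standing}
 r\le(1-\gamma)\ell,\qquad \ell\le(1-\gamma)n,\qquad b\ \ge\ C\,\frac nr\,\frac{\log^3 n}{\eta^4\gamma^{10}} .
\end{equation}
They are proved in section~\ref{sec:alg-proofs}.

\begin{theorem}[Sketch-and-solve: Sharp error]\label{thm:sas}
Let $\Om$ be a block Hadamard embedding, and let $\mat{A}\in\field^{n\times d}$ have rank $r$, where \eqref{eq:standing} holds.
There is an event $\cE$ of probability at least $1-n^{-5}$, not depending on $\mat{B}$, such that every $\mat{B}$ satisfies
\begin{equation*}
 \expect\bigl[\norm{\mat{B}-\mat{A}\widehat{\mat{X}}}_{\rm F}^2\,\big|\,\cE\bigr]
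 =\Bigl(1+\theta\,\frac{n-\ell}{n-r}\,\frac{r}{\ell-r}\Bigr)\min_{\mat{X}}\norm{\mat{B}-\mat{A}\mat{X}}_{\rm F}^2
 \quad\text{for some }\theta\in[1-\eta,1+\eta].
\end{equation*}
\end{theorem}

\begin{theorem}[Randomized SVD: Sharp upper bound]\label{thm:rsvd}
Let $\Om$ be a block Hadamard embedding, and suppose \eqref{eq:standing} holds with $r=q$.
For each $\mat{A}\in\field^{d\times n}$, there is an event $\cE$ of probability at least $1-n^{-5}$ such that
\begin{equation*}
 \expect\bigl[\norm{\mat{A}-\mat{\varPi}_{\mat{A}\Om}\mat{A}}_{\rm F}^2\,\big|\,\cE\bigr]
 \le\frac{n-\ell}{n-q}\Bigl(1+(1+\eta)\frac{q}{\ell-q}\Bigr)\norm{\mat{A}-\lowrank{\mat{A}}_q}_{\rm F}^2 .
\end{equation*}
\end{theorem}

\noindent
These bounds should be read alongside the minimax values in \cite[Thms.~2.2 \& 3.3]{EW26}.
\begin{itemize}
\item \textbf{\textit{The minimax errors are attained.}}
Setting $\eta=0$ gives the complex minimax values for sketch-and-solve and for the randomized SVD of a rank-$n$ matrix.
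The real values have $\ell-r-1$ in place of $\ell-r$.
Under \eqref{eq:standing}, this change and the fluctuations of $\ell'$ are both negligible at accuracy $\eta$.
\item \textbf{\textit{The cost stays doubly logarithmic.}}
With the smallest admissible block size, the expected cost is $\order\bigl(n\log(\ell\log n/(r\eta\gamma))\bigr)$ per vector.
For fixed $\ell/r$, $\eta$, and $\gamma$, this is $\order(n\log\log n)$.
\item \textbf{\textit{Some conditioning is unavoidable.}}
An embedding that takes finitely many values annihilates some fixed vector with positive probability.
Its unconditional worst-case error ratio in the randomized SVD is then infinite; see \cite[App.~A]{Yan26b}.
\end{itemize}

\subsection{Sketch-and-solve and randomized SVD: Previous work}
Exact formulas for Gaussian and random orthonormal embeddings are in \cite{BP20,EW26}.
Dobriban \& Liu \cite{DL19} and Lacotte et al.\ \cite{LLDP20} derived asymptotic formulas for full-length Hadamard sketches in the proportional limit, and Yang \cite{Yan26b} studied when structured sketches reach Gaussian accuracy in the randomized SVD.
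Theorems~\ref{thm:sas} and~\ref{thm:rsvd} are nonasymptotic and make no statistical or incoherence assumption on the data.
To our knowledge, they are the first bounds with the minimax constants for an embedding that costs $o(n\log n)$ operations in the proportional regime.

\section{Analysis of subspace embedding}\label{sec:ose-proofs}

Section~\ref{sec:flat} introduces a local condition on a subspace and shows that the matrix $\mat{U}$ enforces it.
Section~\ref{sec:operator} analyzes sampling under that condition.
Sections~\ref{sec:edge-proof} and~\ref{sec:cost-proof} deduce the upper bounds from section~\ref{sec:ose}.

\subsection{Flat subspaces}\label{sec:flat}
Given $\zeta\in(0,1]$, write $\rho_\pm=(1\pm\zeta)\rho$.

\begin{definition}[Flatness]
A matrix $\mat{Q}\in\field^{n\times r}$ with orthonormal columns is \emph{$(p,\zeta)$-flat} if each principal submatrix of $\mat{Q}\mat{Q}^*$ of order at most $p$ has all its eigenvalues in $[\rho_-,\rho_+]$.
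\end{definition}

\noindent
We use two scalar inequalities.
The first is Bernstein's inequality, which applies to sampling without replacement by \cite[Thm.~4]{Hoe63}.
The second is the Hanson--Wright inequality \cite{RV13}, applied to the real and imaginary parts.

\begin{fact}[Scalar concentration]\label{fact:conc}
Let $t>0$.
\begin{enumerate}[label=(\alph*)]
\item Sample $k$ numbers without replacement from a list of numbers in $[0,1]$ with mean $\rho$.
With probability at least $1-2e^{-t}$, their average differs from $\rho$ by at most $C(\sqrt{\rho t/k}+t/k)$.
\item Let $\vec{\sigma}$ be a vector of independent random signs, and let $\mat{M}$ be a fixed square matrix.
With probability at least $1-4e^{-t}$, we have
$|\vec{\sigma}^*\mat{M}\vec{\sigma}-\tr\mat{M}|\le C(\sqrt t\,\norm{\mat{M}}_{\rm F}+t\norm{\mat{M}})$.
\end{enumerate}
\end{fact}

\begin{lemma}[Short blocks flatten]\label{lem:flatten}
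Let $\mat{Q}\in\field^{n\times r}$ have orthonormal columns, and let $p\ge1$.
If $\rho b\ge Cp^2\zeta^{-2}\log(2n/\delta)$, then $\mat{U}\mat{Q}$ is $(p,\zeta)$-flat with probability at least $1-\delta$.
\end{lemma}

\begin{proof}
Put $t=\log(10n^2/\delta)$, $\mat{P}=\mat{\varGamma}\mat{Q}\mat{Q}^*\mat{\varGamma}^*$, and $\mat{D}=\diag(\vec{\sigma})$.
Let $\vec{h}_i$ be row $i$ of $\mat{H}$.
The $(i,j)$ entry of $(\mat{U}\mat{Q})(\mat{U}\mat{Q})^*$ is
\begin{equation*}
 \vec{\sigma}^*\mat{M}_{ij}\vec{\sigma},\qquad\text{where }\mat{M}_{ij}=\diag(\vec{h}_i)\,\mat{P}\,\diag(\vec{h}_j).
\end{equation*}
The diagonal of $\mat{P}$ is a random rearrangement of numbers in $[0,1]$ with mean $\rho$.
There are three cases for the trace of $\mat{M}_{ij}$.
\begin{itemize}[nosep]
\item If $i=j$, it is the average of the diagonal of $\mat{P}$ over the block containing $i$.
\item If $i\ne j$ lie in the same block, then $\vec{h}_i$ and $\vec{h}_j$ agree in sign on half of the block. The trace is half the difference of two averages over $b/2$ positions.
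\item If $i$ and $j$ lie in different blocks, it is zero.
\end{itemize}
At most $3n^2$ averages occur, and $\rho b\ge Ct$.
By Fact~\ref{fact:conc}(a), outside an event of probability $6n^2e^{-t}$, every block average is at most $2\rho$ and
\begin{equation*}
 |\tr\mat{M}_{ij}-\rho\,\one_{i=j}|\le C\sqrt{\rho t/b}\qquad\text{for all }i,j .
\end{equation*}
Fix a permutation for which these bounds hold.
We have $\norm{\mat{M}_{ij}}\le1/b$.
Row $k$ of the projection $\mat{P}$ has squared norm $P_{kk}$, so
\begin{equation*}
 \norm{\mat{M}_{ij}}_{\rm F}^2\le\frac1{b^2}\sum_{k\text{ in the block of }i}P_{kk}\le\frac{2\rho}{b}.
\end{equation*}
By Fact~\ref{fact:conc}(b), outside a further event of probability $4n^2e^{-t}$, every entry of $(\mat{U}\mat{Q})(\mat{U}\mat{Q})^*-\rho\Id$ has modulus at most $C\sqrt{\rho t/b}\le\zeta\rho/p$.
A matrix of order at most $p$ with such entries has norm at most $\zeta\rho$.
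\end{proof}

\subsection{Sampling as an operator on polynomials}\label{sec:operator}
In this section, the only source of randomness is $\mat{S}$.
For a random vector $\vec{f}$ that is a function of $\mat{S}$, define
\begin{equation*}
 \tn{\vec{f}}=\bigl(\expect\norm{\vec{f}}^2\bigr)^{1/2}.
\end{equation*}
Put $\chi_i=(S_i-s)/\sqrt{s(1-s)}$.
The products $\chi_J=\prod_{i\in J}\chi_i$ over $J\subseteq\{1,\dots,n\}$ form an orthonormal basis for the functions of $\mat{S}$.
Hence
\begin{equation*}
 \vec{f}=\sum_J\vec{f}_J\,\chi_J\qquad\text{and}\qquad\tn{\vec{f}}^2=\sum_J\norm{\vec{f}_J}^2
\end{equation*}
for deterministic vectors $\vec{f}_J$.
The \emph{degree} of $\vec{f}$ is the largest $|J|$ with $\vec{f}_J\ne\vec{0}$.
Multiplication by $\mat{S}$ raises the degree by at most one.

When $\vec{f}$ takes values in $\field^n$, define $\cN\vec{f}$ coordinatewise by
\begin{equation*}
 (\cN\vec{f})_i=f_i-\expect_i f_i ,
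\end{equation*}
where $\expect_i$ averages over $S_i$ alone.
Thus $\cN$ keeps the part of coordinate $i$ that depends on the decision to sample coordinate $i$.
In terms of coefficients, $\cN$ sets the entries of $\vec{f}_J$ outside $J$ to zero, so it is an orthogonal projection.

The next lemma is the core of the paper.
Sampling can distort a norm only through $\cN\vec{f}$, and flatness controls $\cN\vec{f}$ when the degree is low.

\begin{lemma}[Sampling identities]\label{lem:sampling}
Let $\vec{f}$ be a function of $\mat{S}$ with values in $\field^n$.
\begin{enumerate}[label=(\alph*)]
\item With $u=\tn{\cN\vec{f}}$,
\begin{equation*}
 \Bigl|\sqrt{s(\tn{\vec{f}}^2-u^2)}-u\sqrt{1-s}\Bigr|\le\tn{\mat{S}\vec{f}}\le\sqrt{s(\tn{\vec{f}}^2-u^2)}+u\sqrt{1-s}.
\end{equation*}
\item $\tn{\cN(\mat{S}\vec{f})}^2=(1-s)\tn{\mat{S}\vec{f}}^2$.
\item Suppose $\mat{Q}$ is $(p,\zeta)$-flat and $\vec{f}$ has degree at most $p$. Then
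\begin{align*}
 \tn{\cN\vec{f}}^2&\le\rho_+\tn{\vec{f}}^2&&\text{if $\vec{f}$ takes values in }\range(\mat{Q}),\\
 \tn{\cN\vec{f}}^2&\le(1-\rho_-)\bigl(\tn{\vec{f}}^2-\norm{\expect\vec{f}}^2\bigr)&&\text{if $\vec{f}$ takes values in }\range(\mat{Q})^\perp .
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
Write $f_i=g_i+\chi_ih_i$, where $g_i$ and $h_i$ do not depend on $S_i$.
Then $\tn{\vec{h}}=u$ and $\tn{\vec{g}}^2=\tn{\vec{f}}^2-u^2$.
Since $\chi_i=\sqrt{(1-s)/s}$ when $S_i=1$,
\begin{equation*}
 S_if_i=S_ia_i,\qquad\text{where }a_i=g_i+\sqrt{(1-s)/s}\;h_i\text{ does not depend on }S_i .
\end{equation*}
Therefore $\tn{\mat{S}\vec{f}}=\sqrt s\,\tn{\vec{a}}=\tn{\sqrt s\,\vec{g}+\sqrt{1-s}\,\vec{h}}$, and (a) is the triangle inequality.

Coordinate $i$ of $\cN(\mat{S}\vec{f})$ is $(S_i-s)a_i$.
Thus $\tn{\cN(\mat{S}\vec{f})}^2=s(1-s)\tn{\vec{a}}^2$, which gives (b).

For (c), let $\mat{P}$ be an orthogonal projection and let $\vec{z}\in\range(\mat{P})$.
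The restriction of $\vec{z}=\mat{P}\vec{z}$ to a set $J$ has squared norm at most $\norm{\mat{P}_{JJ}}\norm{\vec{z}}^2$.
Apply this bound to each coefficient $\vec{f}_J$ with $J\ne\emptyset$, taking $\mat{P}=\mat{Q}\mat{Q}^*$ or $\mat{P}=\Id-\mat{Q}\mat{Q}^*$.
The remaining coefficient $\vec{f}_\emptyset=\expect\vec{f}$ contributes nothing to $\cN\vec{f}$.
\end{proof}

The second lemma converts a bound on low-degree polynomials into a tail bound.

\begin{lemma}[From polynomials to probabilities]\label{lem:powers}
Let $\mat{M}$ be a Hermitian $r\times r$ matrix whose entries are functions of $\mat{S}$ of degree at most one.
Suppose $|\expect[\vec{\psi}^*\mat{M}\vec{\psi}]|\le\theta\,\tn{\vec{\psi}}^2$ for every $\vec{\psi}$ of degree at most $p$.
Let $0\le k\le p$ and $\theta'>0$.
Then every vector $\vec{\psi}$ and every scalar $h$ of degree at most $p-k$ satisfy
\begin{equation*}
 \tn{\mat{M}^k\vec{\psi}}\le\theta^k\tn{\vec{\psi}}
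 \qquad\text{and}\qquad
 \expect\bigl[|h|^2\,\one\{\norm{\mat{M}}>\theta'\}\bigr]\le r\,(\theta/\theta')^{2k}\expect|h|^2 .
\end{equation*}
\end{lemma}

\begin{proof}
Compress multiplication by $\mat{M}$ to the space of vectors of degree at most $p$.
The compression is self-adjoint, so its norm is at most $\theta$.
It agrees with multiplication by $\mat{M}$ on vectors of degree at most $p-1$.
The first claim follows by induction on $k$.

For the second claim, use $\one\{\norm{\mat{M}}>\theta'\}\le(\theta')^{-2k}\norm{\mat{M}^k}_{\rm F}^2$.
Then apply the first claim to $h$ times each of the $r$ standard basis vectors.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:edge}}\label{sec:edge-proof}
Set $\zeta=\eta/3$ and $p=\lceil(2/\eta)\log(2n/\delta)\rceil$.
By Lemma~\ref{lem:flatten}, the matrix $\mat{U}\mat{Q}$ is $(p,\zeta)$-flat with probability at least $1-\delta/2$.
Fix such a $\mat{U}$ and rename $\mat{U}\mat{Q}$ as $\mat{Q}$.
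The matrix in the theorem is now $\mat{W}=\mat{Q}^*\mat{S}\mat{Q}$.

Let $\vec{\psi}$ have degree at most $p$, with $\tn{\vec{\psi}}=1$.
By Lemma~\ref{lem:sampling}(c), the number $x=\tn{\cN(\mat{Q}\vec{\psi})}^2$ is at most $\rho_+$.
By Lemma~\ref{lem:sampling}(a), the quantity $\expect[\vec{\psi}^*\mat{W}\vec{\psi}]=\tn{\mat{S}\mat{Q}\vec{\psi}}^2$ lies in the interval with endpoints
\begin{equation*}
 \Bigl(\sqrt{s(1-x)}\pm\sqrt{(1-s)x}\Bigr)^2=s+(1-2s)x\pm2\sqrt{s(1-s)x(1-x)} .
\end{equation*}
At $x=\rho$, these endpoints are $\mu\pm\nu$.
We consider the two sides of this value.

Suppose $x\le\rho$.
Write $s=\sin^2\alpha$ and $x=\sin^2\beta$ with $\alpha,\beta\in[0,\pi/2]$, so the endpoints are $\sin^2(\alpha\pm\beta)$.
Since $\rho\le\min\{s,1-s\}$, the angle $\beta$ stays below both $\alpha$ and $\pi/2-\alpha$.
The interval therefore grows with $x$ and is contained in $[\mu-\nu,\mu+\nu]$.

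Suppose $\rho<x\le\rho_+$.
The center differs from $\mu$ by at most $\zeta\rho$, and the radius is at most $(1+\zeta/2)\nu$.
Also $\nu\ge2\rho(1-\rho)\ge\rho$.

In both cases,
\begin{equation*}
 \bigl|\expect[\vec{\psi}^*(\mat{W}-\mu\Id)\vec{\psi}]\bigr|\le(1+3\zeta/2)\,\nu=(1+\eta/2)\,\nu .
\end{equation*}
Lemma~\ref{lem:powers} with $k=p$ and $h=1$ now gives
\begin{equation*}
 \prob\bigl\{\norm{\mat{W}-\mu\Id}>(1+\eta)\nu\bigr\}\le r\Bigl(\frac{1+\eta/2}{1+\eta}\Bigr)^{2p}\le re^{-\eta p/2}\le\frac\delta2 .
\end{equation*}
The theorem follows. \qed

\subsection{Proof of Proposition~\ref{prop:cost} and Corollary~\ref{cor:ose}}\label{sec:cost-proof}
A Hadamard transform of length $b$ consists of $b/2$ butterflies followed by two transforms of length $b/2$.
If only $k$ outputs are needed, at most $\min\{2^j,k\}$ subproblems at depth $j$ must be solved.
The number of butterflies is at most
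\begin{equation*}
 \frac b2\sum_{j\ge0}\min\{1,k2^{-j}\}\le\frac b2\bigl(3+\log_2(1+k)\bigr).
\end{equation*}
Summing over the $n/b$ blocks and using concavity of the logarithm proves Proposition~\ref{prop:cost}.

For the corollary, we first remove the dependence on $n$ inside the logarithms.
A CountSketch with $Cr^2/(\varepsilon^2\delta)$ columns costs $\order(n)$ operations.
With probability at least $1-\delta/3$, it preserves all squared norms in the subspace within a factor $1\pm\varepsilon/3$ \cite{MM13,NN13}.
(Over the complex field, apply this result to the real subspace spanned by the real and imaginary parts.)
We use it whenever it reduces the dimension, and we pad the result to a power of two.
We may thus assume that $n$ is a power of two and that $L=\log(6n/\delta)=\order(\log(r/(\varepsilon\delta)))$.

Let $C_1$ be the constant in Theorem~\ref{thm:edge}, and set $r'=r+\lceil C_1L^3\rceil$ and $\ell=\lceil Cr'/\varepsilon^2\rceil$.
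If $n\le2\ell$, the identity matrix suffices.
Otherwise, enlarge the subspace to dimension $r'$, and let $b\le n$ be the least power of two that is at least $C_1L^3n/r'$.
Apply Theorem~\ref{thm:edge} with $\eta=1$ and failure probability $\delta/3$.
Since $|\mu-s|\le\rho$ and $\nu\le2\sqrt{s\rho}$, it gives
\begin{equation*}
 \norm{s^{-1}\mat{Q}^*\Om\Om^*\mat{Q}-\Id}\le r'/\ell+4\sqrt{r'/\ell}\le\varepsilon/3 .
\end{equation*}
We use the embedding $s^{-1/2}\Om$.
The event $\ell'>2\ell$ has probability at most $e^{-\ell/3}\le\delta/3$, and on it we return zero instead.
Finally, $b\ell/n=\order(L^3/\varepsilon^2)$, so Proposition~\ref{prop:cost} gives the stated cost. \qed

\section{Analysis of sketch-and-solve and the randomized SVD}\label{sec:alg-proofs}

Both theorems reduce to a least-squares problem with a single right-hand side, which we analyze in section~\ref{sec:single}.
The idea is to bound the sampled residual from below and from above with Lemma~\ref{lem:sampling}.
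The two bounds are compatible only if the error of the solution is close to its minimax value.

Assume \eqref{eq:standing} throughout.
Fix a small absolute constant $c_0>0$, and set
\begin{equation*}
 \zeta=c_0\eta^2\gamma^3,\qquad m=\lceil2560\,\gamma^{-2}\log n\rceil,\qquad p=2m .
\end{equation*}
Since $\rho b\le n$, taking the constant in \eqref{eq:standing} large ensures that $n$ is large, that $\eta,\gamma\ge n^{-1/4}$, and that $\zeta\ge1/n$.
Define
\begin{equation*}
 F(t)=\frac{1-s}{1-t}\,\frac{t}{s-t}\qquad\text{and}\qquad R(t)=1-\frac{1-s}{1-t}=\frac{s-t}{1-t}.
\end{equation*}
The number $F(\rho)$ is the excess factor in Theorem~\ref{thm:sas}.
We record the elementary bounds
\begin{equation}\label{eq:elementary}
 s-\rho_+\ge\gamma s/2,\qquad 1-\rho_\pm\ge1-s\ge\gamma,\qquad R(\rho_+)\ge\gamma s/2\ge n^{-2},\qquad n^{-2}\le F(\rho)\le n .
\end{equation}

\subsection{Sampled least squares on a flat subspace}\label{sec:single}

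\begin{proposition}[One right-hand side]\label{prop:single}
Let $\mat{Q}$ be $(p,\zeta)$-flat, and put $\mat{W}=\mat{Q}^*\mat{S}\mat{Q}$.
The event $\cG=\{\mat{W}\succcurlyeq(\gamma^2s/32)\Id\}$ has probability at least $1-n^{-39}$.
For each unit vector $\vec{v}\perp\range(\mat{Q})$, the vector $\xhat=\mat{W}^{-1}\mat{Q}^*\mat{S}\vec{v}$, defined on $\cG$, satisfies
\begin{align}
 \bigl|\expect[\norm{\xhat}^2\,\one_\cG]-F(\rho)\bigr|&\le(\eta/2)F(\rho),\label{eq:single-a}\\
 \expect[\norm{(\Id-\mat{S})(\vec{v}-\mat{Q}\xhat)}^2\,\one_\cG]&\le\frac{1-s}{1-\rho}+(1+\eta/2)F(\rho).\label{eq:single-b}
\end{align}
\end{proposition}

\begin{proof}
\emph{Step 1: A polynomial substitute for $\xhat$.}
Let $\vec{\psi}$ have degree at most $p$, with $\tn{\vec{\psi}}=1$, and put $x=\tn{\cN(\mat{Q}\vec{\psi})}^2\le\rho_+$.
By \eqref{eq:elementary},
\begin{equation*}
 \sqrt{s(1-x)}-\sqrt{(1-s)x}=\frac{s-x}{\sqrt{s(1-x)}+\sqrt{(1-s)x}}\ge\frac{\gamma\sqrt s}{4}.
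\end{equation*}
Lemma~\ref{lem:sampling}(a) then shows that $\gamma^2s/16\le\expect[\vec{\psi}^*\mat{W}\vec{\psi}]\le4s$.
Consequently, Lemma~\ref{lem:powers} applies to $\mat{M}=\Id-\mat{W}/(4s)$ with $\theta=1-\gamma^2/64$.

Outside $\cG$, we have $\norm{\mat{M}}>\theta'\coloneqq1-\gamma^2/128$.
Our choice of $m$ gives $\theta^m\le(\theta/\theta')^m\le n^{-20}$.
Hence
\begin{equation}\label{eq:bad-event}
 \expect[|h|^2\,\one_{\cG^c}]\le n^{-39}\expect|h|^2\qquad\text{for every $h$ of degree at most }m .
\end{equation}
Taking $h=1$ proves the claim about the probability of $\cG$.

The vector $\vec{\xi}=\mat{Q}^*\mat{S}\vec{v}$ has degree at most one and norm at most one.
Take $m$ steps of Richardson iteration for the equation $\mat{W}\xhat=\vec{\xi}$.
The iterate and its residual are
\begin{equation*}
 \vec{x}=\frac1{4s}\sum_{k=0}^{m-1}\mat{M}^k\vec{\xi}
 \qquad\text{and}\qquad
 \vec{e}=\vec{\xi}-\mat{W}\vec{x}=\mat{M}^m\vec{\xi}.
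\end{equation*}
The degree of $\vec{x}$ is at most $m$.
Lemma~\ref{lem:powers} yields $\tn{\vec{x}}\le16/(\gamma^2s)\le n^2$ and $\tn{\vec{e}}\le n^{-20}$.
On $\cG$, we have $\xhat-\vec{x}=\mat{W}^{-1}\vec{e}$, so
\begin{equation}\label{eq:surrogate}
 \tn{(\xhat-\vec{x})\one_\cG}\le n^{-18}.
\end{equation}
For the rest of the proof, put
\begin{equation*}
 \vec{f}=\vec{v}-\mat{Q}\vec{x},\qquad\vec{y}=\mat{S}\vec{f},\qquad F_0=\tn{\vec{x}}^2,\qquad R_0=\tn{\vec{y}}^2 .
\end{equation*}
Then $\tn{\vec{f}}^2=1+F_0$ and $\mat{Q}^*\vec{y}=\vec{e}$.
The degree of $\vec{y}$ is at most $m+1\le p$.

\medskip\noindent
\emph{Step 2: A lower bound on $R_0$.}
Since $\vec{v}$ is deterministic, $\cN\vec{f}=-\cN(\mat{Q}\vec{x})$.
Lemma~\ref{lem:sampling}(c) gives $\tn{\cN\vec{f}}^2\le\rho_+F_0$, and then Lemma~\ref{lem:sampling}(a) gives
\begin{equation}\label{eq:lower-raw}
 \sqrt{R_0}\ge\sqrt{s\,\bigl(1+(1-\rho_+)F_0\bigr)}-\sqrt{(1-s)\rho_+F_0}.
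\end{equation}
Define $\omega,\omega_\star\ge0$ by
\begin{equation*}
 \sinh^2\omega=(1-\rho_+)F_0\qquad\text{and}\qquad\sinh^2\omega_\star=(1-\rho_+)F(\rho_+)=\frac{(1-s)\rho_+}{s-\rho_+}.
\end{equation*}
Then $\cosh^2\omega_\star=s/R(\rho_+)$, and the right-hand side of \eqref{eq:lower-raw} equals
\begin{equation*}
 \sqrt{R(\rho_+)}\,\bigl(\cosh\omega_\star\cosh\omega-\sinh\omega_\star\sinh\omega\bigr)=\sqrt{R(\rho_+)}\,\cosh(\omega-\omega_\star).
\end{equation*}
Therefore
\begin{equation}\label{eq:R-lower}
 R_0\ge R(\rho_+)\bigl(1+\sinh^2(\omega-\omega_\star)\bigr).
\end{equation}

\medskip\noindent
\emph{Step 3: An upper bound on $R_0$.}
Let $\vec{z}=\vec{y}-\mat{Q}\vec{e}$ be the projection of $\vec{y}$ onto $\range(\mat{Q})^\perp$, so that $\tn{\vec{z}}^2\le R_0$.
Since $\vec{v}=\vec{f}+\mat{Q}\vec{x}$,
\begin{equation*}
 \vec{v}^*\expect\vec{z}=\expect[\vec{v}^*\vec{y}]=\expect[\vec{f}^*\mat{S}\vec{f}]+\expect[\vec{x}^*\mat{Q}^*\vec{y}]=R_0+\expect[\vec{x}^*\vec{e}].
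\end{equation*}
The last term has modulus at most $n^{-18}$, and so $\norm{\expect\vec{z}}^2\ge R_0^2-2n^{-18}R_0$.
Now apply Lemma~\ref{lem:sampling}(b) to $\vec{y}$ and Lemma~\ref{lem:sampling}(c) to $\vec{z}$:
\begin{align*}
 (1-s)R_0=\tn{\cN\vec{y}}^2&\le\tn{\cN\vec{z}}^2+2\,\tn{\vec{y}}\,\tn{\vec{e}}\\
 &\le(1-\rho_-)(R_0-R_0^2)+2n^{-18}R_0+2n^{-20}\sqrt{R_0}.
\end{align*}
We have $1-\rho_-\ge1/n$, and \eqref{eq:elementary} and \eqref{eq:R-lower} give $R_0\ge n^{-2}$.
Dividing by $(1-\rho_-)R_0$ yields
\begin{equation}\label{eq:R-upper}
 R_0\le R(\rho_-)+n^{-16}.
\end{equation}

\medskip\noindent
\emph{Step 4: The two bounds determine $F_0$.}
By \eqref{eq:elementary},
\begin{equation*}
 R(\rho_-)-R(\rho_+)=\frac{2\zeta\rho(1-s)}{(1-\rho_+)(1-\rho_-)}\le\frac{2\zeta\rho}{\gamma}
 \qquad\text{and}\qquad
 \coth^2\omega_\star=\frac{s(1-\rho_+)}{(1-s)\rho_+}\le\frac{s}{\gamma\rho}.
\end{equation*}
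Write $\Delta=\omega-\omega_\star$.
Comparing \eqref{eq:R-lower} with \eqref{eq:R-upper}, and using $n^{-16}\le\zeta\rho/\gamma$, we obtain
\begin{equation*}
 \sinh^2\Delta\,\coth^2\omega_\star\le\frac{3\zeta\rho/\gamma}{\gamma s/2}\cdot\frac{s}{\gamma\rho}=6c_0\eta^2 .
\end{equation*}
The addition formula for $\sinh$ gives
\begin{equation*}
 \sqrt{F_0/F(\rho_+)}=\frac{\sinh\omega}{\sinh\omega_\star}=\cosh\Delta+\sinh\Delta\,\coth\omega_\star=1+\order(\sqrt{c_0}\,\eta).
\end{equation*}
Moreover, $F(\rho_+)/F(\rho)=1+\order(\zeta/\gamma)$ by \eqref{eq:elementary}.
For $c_0$ small enough, we conclude that
\begin{equation}\label{eq:F0}
 |F_0-F(\rho)|\le(\eta/8)F(\rho).
\end{equation}

\medskip\noindent
\emph{Step 5: Return to $\xhat$.}
Apply \eqref{eq:bad-event} to each coordinate of $\vec{x}$, and use \eqref{eq:surrogate} and $F_0\le2n$.
This gives $\bigl|\tn{\xhat\one_\cG}-\sqrt{F_0}\bigr|\le2n^{-18}$.
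Since $\eta F(\rho)\ge n^{-3}$, the bound \eqref{eq:single-a} follows from \eqref{eq:F0}.

Next, \eqref{eq:R-lower} and \eqref{eq:elementary} give
\begin{equation*}
 \tn{(\Id-\mat{S})\vec{f}}^2=1+F_0-R_0\le F_0+\frac{1-s}{1-\rho_+}\le F_0+\frac{1-s}{1-\rho}+\frac\zeta\gamma F(\rho).
\end{equation*}
Combining this with \eqref{eq:surrogate} and \eqref{eq:F0} proves \eqref{eq:single-b}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sas}}
Let $\mat{Q}_0$ be an orthonormal basis for $\range(\mat{A})$, and put $\mat{Q}=\mat{U}\mat{Q}_0$.
Let $\cE$ be the event that $\mat{Q}$ is $(p,\zeta)$-flat and $\cG$ occurs.
Assumption \eqref{eq:standing} implies $\rho b\ge Cp^2\zeta^{-2}\log n$.
Thus Lemma~\ref{lem:flatten} with $\delta=n^{-6}$ and Proposition~\ref{prop:single} give $\prob(\cE)\ge1-n^{-5}$.

Put $\mat{V}=\mat{U}(\Id-\mat{\varPi}_{\mat{A}})\mat{B}$.
Its columns are orthogonal to $\range(\mat{Q})$, and $\norm{\mat{V}}_{\rm F}^2$ is the optimal squared residual.
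On $\cE$, the matrix $\mat{W}$ is invertible.
The normal equations for the sketched problem give
\begin{equation*}
 \mat{U}(\mat{B}-\mat{A}\widehat{\mat{X}})=\mat{V}-\mat{Q}\mat{W}^{-1}\mat{Q}^*\mat{S}\mat{V},
\end{equation*}
and hence
\begin{equation*}
 \norm{\mat{B}-\mat{A}\widehat{\mat{X}}}_{\rm F}^2=\norm{\mat{V}}_{\rm F}^2+\norm{\mat{W}^{-1}\mat{Q}^*\mat{S}\mat{V}}_{\rm F}^2 .
\end{equation*}
For each $\mat{U}$ that makes $\mat{Q}$ flat, apply \eqref{eq:single-a} to the normalized columns of $\mat{V}$.
Then average over these $\mat{U}$.
Conditioning on $\cG$ changes the resulting bounds by a factor of at most $1+2n^{-39}$, which is absorbed by the remaining $\eta/2$. \qed

\subsection{Proof of Theorem~\ref{thm:rsvd}}
Let $\mat{Q}_0$ contain $q$ leading right singular vectors of $\mat{A}$.
Define $\mat{Q}$, $\mat{W}$, and $\cE$ as in the previous proof.
On $\cE$, introduce the matrices
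\begin{equation*}
 \mat{L}=\mat{Q}\mat{W}^{-1}\mat{Q}^*\mat{S}\qquad\text{and}\qquad\mat{T}=\mat{L}+\mat{S}(\Id-\mat{L}).
\end{equation*}
Because $\mat{T}=\mat{T}\mat{S}$, the columns of $\mat{A}\mat{U}^*\mat{T}^*\mat{U}$ lie in $\range(\mat{A}\mat{U}^*\mat{S})=\range(\mat{A}\Om)$.
Orthogonal projection gives the best approximation with columns in this space, so
\begin{equation*}
 \norm{\mat{A}-\mat{\varPi}_{\mat{A}\Om}\mat{A}}_{\rm F}^2\le\norm{(\Id-\mat{T})\mat{U}\mat{A}^*}_{\rm F}^2=\sum_i\sigma_i^2\,\norm{(\Id-\mat{S})(\Id-\mat{L})\mat{U}\vec{v}_i}^2 .
\end{equation*}
Here $\sigma_i$ and $\vec{v}_i$ are the singular values and right singular vectors of $\mat{A}$.
The terms with $i\le q$ vanish because $\mat{L}\mat{Q}=\mat{Q}$.
For $i>q$, the unit vector $\mat{U}\vec{v}_i$ is orthogonal to $\range(\mat{Q})$, and \eqref{eq:single-b} applies.
Average over $\mat{U}$ and condition on $\cG$ as before.
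Since $\eta F(\rho)\ge n^{-3}$, the conditional expected error is at most
\begin{equation*}
 \Bigl(\frac{1-s}{1-\rho}+(1+\eta)F(\rho)\Bigr)\sum_{i>q}\sigma_i^2 .
\end{equation*}
Substituting $s=\ell/n$ and $\rho=q/n$ gives the theorem. \qed

\section{Analysis of the minimal cost}\label{sec:lower-proofs}

We show that a cheap embedding distorts many vectors with short, disjoint supports.
A random coordinate subspace is likely to contain one of them.
Throughout, $n$ is large in terms of $\gamma$ and $\kappa$, and
\begin{equation*}
 K=\frac{\log n}{2\log(2/\gamma)} .
\end{equation*}

\subsection{Short supports are easy to hit}

\begin{lemma}[Hitting a support]\label{lem:hit}
Fix at least $n^{2/3}$ disjoint subsets of $\{1,\dots,n\}$, each of size at most $K$.
A uniformly random set $I$ of size $r\ge\gamma n$ contains one of them with probability at least $0.99$.
\end{lemma}

\begin{proof}
Form $I_0$ by including each index independently with probability $\gamma/2$.
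Each of the given sets lies in $I_0$ with probability at least $(\gamma/2)^K=n^{-1/2}$, and these events are independent.
Hence none of them occurs with probability at most $\exp(-n^{1/6})$.
Except with probability $e^{-\gamma n/6}$, we also have $|I_0|\le r$.
In that case, complete $I_0$ uniformly at random to a set $I$ of size $r$.
Otherwise, draw $I$ afresh.
The set $I$ is uniform by symmetry.
\end{proof}

We will prove that \emph{every} realization of $\Om$ fails on the coordinate subspace indexed by $I$ with probability at least $0.99$ over $I$.
Averaging over $\Om$ then produces the fixed subspace required by Theorem~\ref{thm:lower}.

\subsection{Proof of Theorem~\ref{thm:lower}(a)}
Let $\mat{V}$ be the unitary matrix computed before any coordinates are discarded.
Following Ailon \cite{Ail13}, consider
\begin{equation*}
 \Phi(\mat{V})=\sum_{i,j}|V_{ij}|^2\log\bigl(1/|V_{ij}|^2\bigr).
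\end{equation*}
The potential vanishes at the identity and is unchanged by the free operations.
A unitary map on rows $i$ and $i'$ preserves each sum $t_j=|V_{ij}|^2+|V_{i'j}|^2$.
The contribution of these two rows lies between $\sum_jt_j\log(1/t_j)$ and the same sum plus $\sum_jt_j\log2=2\log2$.
Therefore $\Phi(\mat{V})\le2T$.

Call an entry \emph{light} if its squared modulus is less than $1/K$, and \emph{heavy} otherwise.
Since $\log K\ge\frac12\log\log n$, the light entries have total squared modulus at most $2T/\log K\le4cn$.
Take $c\le\gamma\kappa^2/16$.
Then at most $\gamma n/2$ rows have a light part of squared norm greater than $\kappa^2/2$.

At least $\gamma n$ rows are discarded, so at least $\gamma n/2$ discarded rows have a light part of squared norm at most $\kappa^2/2$.
Write the adjoint of such a row as $\vec{u}=\vec{u}_{\rm heavy}+\vec{u}_{\rm light}$.
The rows of $\mat{V}$ are orthogonal, so $\Om^*\vec{u}=\vec{0}$.
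It follows that
\begin{equation*}
 \norm{\Om^*\vec{u}_{\rm heavy}}=\norm{\Om^*\vec{u}_{\rm light}}\le\kappa/\sqrt2\le\kappa\norm{\vec{u}_{\rm heavy}} .
\end{equation*}
Every row and column of $\mat{V}$ has at most $K$ heavy entries.
Thus each of these vectors $\vec{u}_{\rm heavy}$ has a support of size at most $K$, which meets at most $K^2$ of the supports, counting itself.
Greedy selection gives at least $\gamma n/(2K^2)\ge n^{2/3}$ disjoint supports.
Lemma~\ref{lem:hit} finishes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:lower}(b)}
Let $\Om^*=\mat{M}/\lambda$, where $\mat{M}$ has $\ell\le n/64$ rows.
We use the following result of Morgenstern \cite{Mor73}.

\begin{fact}[Determinant bound]\label{fact:morgenstern}
If $\vec{x}\mapsto\mat{M}\vec{x}$ is computed with $T$ additions and subtractions, every minor of $\mat{M}$ has absolute value at most $2^T$.
\end{fact}

Suppose first that $4\lambda^2+1>K$.
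Assume that, for some $I$, the columns of $\mat{M}$ indexed by $I$ have all $r$ singular values at least $\lambda/2$.
By the Cauchy--Binet formula, one of their at most $2^n$ minors of order $r$ has absolute value at least $(\lambda/2)^r2^{-n/2}$.
Fact~\ref{fact:morgenstern} then implies
\begin{equation*}
 T\ge r\log_2(\lambda/2)-n/2\ge(\gamma/4)\,n\log\log n .
\end{equation*}
This is impossible when $c<\gamma/4$, so the embedding fails for every $I$.

Suppose next that $4\lambda^2+1\le K$.
If at least $n/2$ columns of $\mat{M}$ have norm less than $\lambda/2$, apply Lemma~\ref{lem:hit} to the corresponding singletons.
Otherwise, begin with the columns of norm at least $\lambda/2$, of which there are at least $n/2$, and repeat the following step.

While more than $n/4$ of these columns remain, their total squared norm exceeds $n\lambda^2/16\ge4\ell\lambda^2$.
Some row therefore has squared norm greater than $4\lambda^2$ on the remaining columns.
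Its nonzero entries are integers, so at most $4\lambda^2+1\le K$ of them already have a sum of squares greater than $4\lambda^2$.
These columns support a unit vector $\vec{x}$ with $\norm{\Om^*\vec{x}}>2$.
Record them and remove them.

The process yields at least $n/(4K)\ge n^{2/3}$ disjoint supports, and Lemma~\ref{lem:hit} finishes the proof. \qed

\medskip
The second case makes no use of $T$.
A sparse sign embedding with $k$ nonzeros per input coordinate has $\lambda^2=k$.
It therefore fails in this regime unless $k>(K-1)/4$, as claimed after Theorem~\ref{thm:lower}.

\section{Conclusions and open problems}\label{sec:conclusion}

The accuracy of a random orthonormal matrix does not require mixing all the coordinates together.
One round of mixing in random groups of polylogarithmic size reproduces its spectral edges and its errors in sketch-and-solve and the randomized SVD.
The resulting cost of $n\log\log n$ operations is the best possible for subspace embedding in the proportional regime, within the rotation and addition models.

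Several questions remain open.
First, Theorem~\ref{thm:lower} does not cover circuits with arbitrary coefficients, so it leaves room for a linear-time subspace embedding that exploits cancellation between large numbers.
Second, the optimal cost at fixed accuracy is $\Theta(n\log\log n)$ for $n=\order(r)$ and $\Theta(n)$ for $n\ge r^{1+\Omega(1)}$, but we have not located the transition.
Third, our lower bound concerns the preservation of every direction in a subspace.
Frobenius-norm errors average over directions, and the constants in Theorems~\ref{thm:sas} and~\ref{thm:rsvd} might be attainable at a lower cost.

Last, we have not optimized the block size or run experiments.
Our hypotheses force $r$ to be at least of order $\log^3n$ for the sharp constants, and we do not know how short the blocks can be at practical problem sizes.

\begin{thebibliography}{LLDP20}
\footnotesize
\setlength{\itemsep}{1pt}

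\bibitem[ABB+26]{ABB+26} N.~Amsel et al. Linear systems and eigenvalue problems: Open questions from a Simons workshop. arXiv:2602.05394, 2026.

\bibitem[AC09]{AC09} N.~Ailon and B.~Chazelle. The fast Johnson--Lindenstrauss transform and approximate nearest neighbors. \emph{SIAM J. Comput.}, 39(1), 2009.

\bibitem[AF14]{AF14} G.~W. Anderson and B.~Farrell. Asymptotically liberating sequences of random unitary matrices. \emph{Adv. Math.}, 255, 2014.

\bibitem[Ail13]{Ail13} N.~Ailon. A lower bound for Fourier transform computation in a linear model over $2\times2$ unitary gates using matrix entropy. \emph{Chicago J. Theoret. Comput. Sci.}, 2013.

\bibitem[AL09]{AL09} N.~Ailon and E.~Liberty. Fast dimension reduction using Rademacher series on dual BCH codes. \emph{Discrete Comput. Geom.}, 42, 2009.

\bibitem[BBGL23]{BBGL23} O.~Balabanov, M.~Beaup\`ere, L.~Grigori, and V.~Lederer. Block subsampled randomized Hadamard transform for Nystr\"om approximation on distributed architectures. In \emph{ICML}, 2023.

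\bibitem[BP20]{BP20} B.~Bartan and M.~Pilanci. Distributed sketching methods for privacy preserving regression. Preprint, 2020.

\bibitem[CDD25]{CDD25} S.~Chenakkod, M.~Derezi\'nski, and X.~Dong. Optimal oblivious subspace embeddings with near-optimal sparsity. In \emph{ICALP}, 2025.

\bibitem[CDDR24]{CDDR24} S.~Chenakkod, M.~Derezi\'nski, X.~Dong, and M.~Rudelson. Optimal embedding dimension for sparse subspace embeddings. In \emph{STOC}, 2024.

\bibitem[Coh16]{Coh16} M.~B. Cohen. Nearly tight oblivious subspace embeddings by trace inequalities. In \emph{SODA}, 2016.

\bibitem[Col05]{Col05} B.~Collins. Product of random projections, Jacobi ensembles and universality problems arising from free probability. \emph{Probab. Theory Related Fields}, 133, 2005.

\bibitem[DGNT12]{DGNT12} T.~T. Do, L.~Gan, N.~H. Nguyen, and T.~D. Tran. Fast and efficient compressive sensing using structurally random matrices. \emph{IEEE Trans. Signal Process.}, 60(1), 2012.

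\bibitem[DL19]{DL19} E.~Dobriban and S.~Liu. Asymptotics for sketching in least squares regression. In \emph{NeurIPS}, 2019.

\bibitem[EW26]{EW26} E.~N. Epperly and R.~J. Webber. Sharp analysis of sketched least squares and randomized low-rank approximation. arXiv:2605.19096, 2026.

\bibitem[Far11]{Far11} B.~Farrell. Limiting empirical singular value distribution of restrictions of discrete Fourier transform matrices. \emph{J. Fourier Anal. Appl.}, 17, 2011.

\bibitem[Hoe63]{Hoe63} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58, 1963.

\bibitem[HRT26]{HRT26} H.~Huang, M.~Rudelson, and K.~Tikhomirov. Well-invertible column subsets of sparse matrices are rare. arXiv:2607.05384, 2026.

\bibitem[Kun23]{Kun23} D.~Kunisky. Generic MANOVA limit theorems for products of projections. Preprint, 2023.

\bibitem[LLDP20]{LLDP20} J.~Lacotte, S.~Liu, E.~Dobriban, and M.~Pilanci. Optimal iterative sketching methods with the subsampled randomized Hadamard transform. In \emph{NeurIPS}, 2020.

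\bibitem[MM13]{MM13} X.~Meng and M.~W. Mahoney. Low-distortion subspace embeddings in input-sparsity time and applications to robust linear regression. In \emph{STOC}, 2013.

\bibitem[Mor73]{Mor73} J.~Morgenstern. Note on a lower bound of the linear complexity of the fast Fourier transform. \emph{J. ACM}, 20(2), 1973.

\bibitem[NN13]{NN13} J.~Nelson and H.~L. Nguyen. OSNAP: Faster numerical linear algebra algorithms via sparser subspace embeddings. In \emph{FOCS}, 2013.

\bibitem[NN14]{NN14} J.~Nelson and H.~L. Nguyen. Lower bounds for oblivious subspace embeddings. In \emph{ICALP}, 2014.

\bibitem[O'D14]{OD14} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem[RV13]{RV13} M.~Rudelson and R.~Vershynin. Hanson--Wright inequality and sub-Gaussian concentration. \emph{Electron. Commun. Probab.}, 18, 2013.

\bibitem[SX26]{SX26} M.~Sun and Z.~Xu. Hadamard transforms for dimension reduction. arXiv:2610.25762, 2026.

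\bibitem[Tik26]{Tik26} K.~Tikhomirov. Level-set entropy and sparse randomized embeddings. arXiv:2607.23017, 2026.

\bibitem[Tro11]{Tro11} J.~A. Tropp. Improved analysis of the subsampled randomized Hadamard transform. \emph{Adv. Adapt. Data Anal.}, 3, 2011.

\bibitem[Wac80]{Wac80} K.~W. Wachter. The limiting empirical measure of multiple discriminant ratios. \emph{Ann. Statist.}, 8, 1980.

\bibitem[Yan26a]{Yan26a} Y.~Yang. Subspace embeddings with the rerandomized SRHT. arXiv:2609.13946, 2026.

\bibitem[Yan26b]{Yan26b} Y.~Yang. When do sketches achieve Gaussian accuracy in randomized SVD? A geometric perspective. arXiv:2611.40805, 2026.

\end{thebibliography}
\end{document}
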